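\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Cantor}{2^{\N}}
\newcommand{\Ezero}{\mathbb{E}_0}
\newcommand{\Eone}{\mathbb{E}_1}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PN}{\mathcal{P}(\N)}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\scrB}{\mathscr{B}}
\newcommand{\scrE}{\mathscr{E}}
\newcommand{\scrF}{\mathscr{F}}
\newcommand{\res}{\upharpoonright}

\newtheorem{introtheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}

\title[Bases and essential complexity]{Anti-basis theorems for families of non-cofinal essential complexity}
\author{Claude}
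\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct continuum many families of Borel equivalence relations, each of cofinal essential complexity, such that anything below members of two of them is Borel reducible to $\Ezero$. Hence the anti-dichotomy theorem of Clemens, Lecomte and Miller holds for countably many relations at once. Moreover, if a downward closed family of non-cofinal essential complexity contains a non-smooth relation, then every basis for its complement has at least continuum many members. We also answer a question of Lecomte: the Borel equivalence relations which are not potentially $F_\sigma$ have no antichain basis.
\end{abstract}

\maketitle

\section*{Introduction}

Given equivalence relations $E$ and $E'$ on Polish spaces, a \emph{homomorphism} from $E$ to $E'$ is a map sending $E$-related points to $E'$-related points. It is a \emph{reduction} if it also sends unrelated points to unrelated points, and we write $E \le_B E'$ when there is a Borel reduction. A \emph{basis} for a class of Borel equivalence relations is a subclass containing a $\le_B$-lower bound for each member of the class.

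Two fundamental theorems provide bases with one element. Equality on $\Cantor$ is a basis for the relations with uncountably many classes \cite{Silver}. The relation $\Ezero$ of eventual agreement on $\Cantor$ is a basis for the relations which are not \emph{smooth}, that is, not Borel reducible to equality \cite{HKL}. Kechris and Louveau \cite{KL} showed that the pattern stops there, in that a Borel equivalence relation comparable with all others is Borel reducible to $\Ezero$.

Clemens, Lecomte and Miller \cite{CLM} strengthened this as follows. Say that $E$ has \emph{essential complexity at least} that of $B \subseteq \Cantor$ if $B$ is a continuous preimage of every Borel equivalence relation $E' \ge_B E$. A family has \emph{cofinal essential complexity} if every Borel set $B$ is accounted for in this way by one of its members. Their main theorem states that if $E \not\le_B \Ezero$, then the relations incomparable with $E$ have cofinal essential complexity. They deduce that a family of non-cofinal essential complexity cannot be characterized by a single obstruction, unless all of its members are smooth.

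Their proof uses one of two families of witnesses, according to whether the relation $\Eone$ of eventual agreement on $(\Cantor)^\N$ is reducible to $E$. It therefore does not handle two relations at once, such as $\Eone$ and $\Ezero^\N$, and leaves room for characterizations by finitely or countably many obstructions. As one of its families contains $\Eone$, it also leaves room for dichotomies among orbit equivalence relations. We rule out all of these possibilities.

By a \emph{coset relation}, we mean the coset equivalence relation of a Polishable subgroup of the Cantor group. Such a relation is Borel, and is induced by a free continuous action of an abelian Polish group.

\begin{introtheorem} \label{intro:main}
There are continuum many families of coset relations, each of cofinal essential complexity, such that every Borel equivalence relation which is Borel reducible to members of two distinct families is Borel reducible to $\Ezero$.
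\end{introtheorem}

The main theorem of \cite{CLM} is the special case of the next result in which $\scrE$ is a singleton.

\begin{introtheorem} \label{intro:incomparable}
Suppose that $\scrE$ is a countable family of Borel equivalence relations or, more generally, a family of non-cofinal essential complexity with fewer than $2^{\aleph_0}$ members. Then exactly one of the following holds:
\begin{enumerate}
\item Some member of $\scrE$ is Borel reducible to $\Ezero$.
\item The family of coset relations which are incomparable with every member of $\scrE$ has cofinal essential complexity.
\end{enumerate}
\end{introtheorem}

In particular, there are relations of arbitrarily high essential complexity to which neither $\Eone$ nor $\Ezero^\N$ is Borel reducible.

\begin{introtheorem} \label{intro:basis}
Suppose that $\scrF$ is a family of Borel equivalence relations which is closed downward under $\le_B$, has non-cofinal essential complexity, and contains a non-smooth relation. Then every basis for the Borel equivalence relations outside of $\scrF$ has at least $2^{\aleph_0}$ members. The same holds for the coset relations outside of $\scrF$.
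\end{introtheorem}

The bound is optimal, since there are only continuum many Borel equivalence relations up to bi-reducibility. Recall that a relation is \emph{potentially} in a class $\Gamma$ if it belongs to $\Gamma$ once the topology of the underlying space is suitably refined to another Polish topology. Theorem \ref{intro:basis} applies to the potentially $\Gamma$ relations for every Borel class $\Gamma \supseteq F_\sigma$.

A large basis could still be an antichain. Lecomte \cite[\S1]{LecomteCountability} asked whether the relations which are not potentially $F_\sigma$ have a basis of this kind.

\begin{introtheorem} \label{intro:antichain}
There is no antichain basis for the Borel equivalence relations which are not potentially $F_\sigma$, nor for those which are not Borel reducible to $\Ezero$.
\end{introtheorem}

We do not know whether Theorem \ref{intro:antichain} extends to higher Borel classes, or whether the relations not reducible to $\Ezero$ have a basis of non-cofinal essential complexity.

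Our groups are variants of the Tsirelson ideals of Farah \cite{FarahTsirelson} and Veli\v{c}kovi\'{c} \cite{Velickovic}, built from Schreier families in the style of Alspach and Argyros \cite{AA}. The use of such ideals in basis problems is due to Farah, who showed that the turbulent actions have no finite basis \cite{FarahI} (see also \cite{FarahII}). The relations he considers lie at the first few levels of the Borel hierarchy. Conley and Miller \cite{CM} obtained an anti-basis theorem of a different kind, for countable relations under measure reducibility. Polishable subgroups of arbitrarily high Borel rank are well known \cite{Hjorth, Lupini}. What we need in addition is that one Tsirelson-type group can be embedded with arbitrarily high rank, and that this group constrains \emph{every} relation below the resulting coset relations.

In \S\ref{preliminaries}, we collect the results that we quote. In \S\ref{families}, we describe the Schreier families. In \S\ref{ideals}, we define our groups and compare their block sequences. In \S\ref{complexity}, we embed them into the Cantor group with arbitrarily high complexity. In \S\ref{cocycles}, we study the relations below their coset relations. In \S\ref{growth}, we introduce the invariant behind Theorem \ref{intro:antichain}. The four theorems are proved in \S\ref{antibasis}.

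\section{Preliminaries} \label{preliminaries}

We identify $n \in \N$ with $\{0, \ldots, n-1\}$, and $\Cantor$ with $\PN$, which is a compact group under symmetric difference $+$. The basic open set determined by $w \in 2^{<\N}$ is $\calN_w$, and concatenation is denoted by juxtaposition. We use without comment the Lusin--Souslin and Lusin--Novikov theorems, the preservation of Borelness by category quantifiers, and the continuity of Borel functions on comeager sets \cite[15.1, 18.10, 16.1, 8.38]{Kechris}.

A set $A \subseteq X$ is \emph{$G$-independent}, for $G \subseteq X \times X$, if $G \cap (A \times A) = \emptyset$.

\begin{theorem} \label{reflection}
Suppose that $X$ is a Polish space and $G \subseteq X \times X$ is Borel. Then every $G$-independent analytic set is contained in a $G$-independent Borel set.
\end{theorem}

\begin{proof}
This is an instance of the first reflection theorem \cite[35.10]{Kechris}.
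\end{proof}

\begin{theorem}[Burgess] \label{Burgess}
Suppose that the orbit equivalence relation of a Borel action of a Polish group is smooth. Then some Borel set meets every orbit exactly once.
\end{theorem}

\begin{proof}
See \cite{Burgess} and \cite[18.20]{Kechris}.
\end{proof}

An equivalence relation is \emph{hyperfinite} if it is an increasing union of countably many Borel equivalence relations with finite classes. Such relations are Borel reducible to $\Ezero$ \cite{DJK}.

The remaining two theorems are needed only for Theorem \ref{intro:antichain}. Fix $k_n \in \N$ and $s_n \in 2^n$ such that $k_0 = 0$, $k_{n+1} \le 1 + \max_{m \le n} k_m$, and for each $k$, every word has an extension in $\{s_n \mid k_n = k\}$. Set
\[
\G_{0,k} = \{ (s_n 0 c, s_n 1 c) \mid k_n = k \text{ and } c \in \Cantor \}.
\]
The union of these digraphs generates $\Ezero$, and every $\G_{0,k}$-independent Borel set is meager.

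\begin{theorem}[Miller] \label{Miller}
Suppose that $Z$ is a Polish space and $(G_{j,i})_{j,i \in \N}$ is a sequence of analytic digraphs on $Z$, increasing in $i$. Then one of the following holds:
\begin{enumerate}
\item There are Borel sets $B_j$ covering $Z$ such that for all $i$ and $j$, the set $B_j$ is a countable union of $G_{j,i}$-independent Borel sets.
\item There are $f \colon \N \to \N$ and a continuous map $\pi \colon \Cantor \to Z$ sending $\G_{0,j}$ into $G_{j,f(j)}$ for all $j$.
\end{enumerate}
\end{theorem}

\begin{proof}
See \cite[Theorem 1.1]{Miller}, restated in \cite[\S2.5]{Grebik}.
\end{proof}

Fix a \emph{frame} $(u_l, v_l)_{l \in \N}$ in the sense of \cite[\S3]{LecomteAcyclicity}. We need only that $u_l, v_l \in 2^l$, that each $(u_l, v_l)$ with $l > 0$ has the form $(u_q 0 w, v_q 1 w)$, and that each pair of the latter form extends to some $(u_l, v_l)$ by appending one word to both coordinates. The pairs $(u_q 0 w, v_q 1 w)$ and $(\emptyset, \emptyset)$ form a tree $T$. These properties imply that $[T] \cap \Ezero$ is dense and meager in the set $[T]$ of its branches.

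\begin{theorem}[Debs--Lecomte] \label{DebsLecomte}
Suppose that $Z$ is a Polish space and $E \subseteq Z \times Z$ is Borel but not potentially $F_\sigma$. Then there are continuous maps $\pi_0, \pi_1 \colon \Cantor \to Z$ such that $\pi_0(c) \mathrel{E} \pi_1(d) \iff \neg\, c \mathrel{\Ezero} d$, for all $(c,d) \in [T]$.
\end{theorem}

\begin{proof}
Apply \cite[Theorem 3.3]{LecomteAcyclicity} (see also \cite{LecomteRecognize}) to the class $G_\delta$, the set $[T] \cap \Ezero$, and the pair consisting of the complement of $E$ and $E$.
\end{proof}

\section{Schreier families} \label{families}

A non-empty family of finite subsets of $\N$ is \emph{hereditary} if it is closed under subsets. A hereditary family $\calS$ is \emph{regular} if:
\begin{enumerate}
\item[(R1)] It contains every singleton.
\item[(R2)] If $F \in \calS$ and $f \colon F \to \N$ satisfies $f(n) \ge n$ for all $n \in F$, then $f(F) \in \calS$.
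\item[(R3)] No infinite set has all of its finite subsets in $\calS$.
\end{enumerate}
Let $\calS * \calA$ denote the family of sets which can be partitioned into non-empty members of $\calA$ whose minima form a set in $\calS$. The pieces are allowed to interleave.

\begin{proposition} \label{product}
Suppose that $\calS$ and $\calS'$ are regular and $\calA$ is hereditary.
\begin{enumerate}
\item If $F \in \calS$, and $a_n \in \calA$ is disjoint from $n$ for each $n \in F$, then every subset of $\bigcup_{n \in F} a_n$ is in $\calS * \calA$. In particular, $\calS * \calA$ is hereditary and contains $\calA$.
\item $(\calS * \calS') * \calA = \calS * (\calS' * \calA)$.
\item The family $\calS * \calS'$ is regular.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), shrink the sets $a_n$ so that they partition the given subset, discard the empty ones, and apply (R2). For (2), note that grouping the pieces of a partition is the same as partitioning the set of their minima.

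For (3), conditions (R1) and (R2) follow from (1). Suppose that every initial segment of an infinite set $A$ is in $\calS * \calS'$. By K\"{o}nig's lemma, $A$ has a partition such that all finite subsets of the pieces are in $\calS'$, and all finite sets of their minima are in $\calS$. By (R3), there are finitely many pieces and each is finite, which is absurd.
\end{proof}

Write $\calS^p$ for the product of $p \ge 1$ copies of $\calS$, and define
\begin{align*}
\calT_0 &= \{\emptyset\} \cup \{ F \neq \emptyset \mid |F| \le 2^{1 + \min F} \}, \\
\calT_{m+1} &= \{\emptyset\} \cup \{ F \neq \emptyset \mid F \in \calT_m^{1 + \min F} \}.
\end{align*}
By Proposition \ref{product} and induction, these families are regular, and $\calT_m^p$ is increasing in both $m$ and $p$. The definition of $\calT_0$ gives the following, for hereditary $\calA$:
\begin{itemize}
\item[($\dagger$)] A set which is disjoint from $n$ and covered by at most $2^{n+1}$ members of $\calA$ is in $\calT_0 * \calA$.
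\end{itemize}
In particular, the union of two members of $\calA$ is in $\calT_0 * \calA$.

\section{Ideals} \label{ideals}

Fix a bijection $\langle \cdot, \cdot \rangle \colon \N \times \N \to \N$, and set $D_j = \{ \langle j, k \rangle \mid k \in \N \}$. Given an infinite set $M = \{ m_0 < m_1 < \cdots \}$ of positive integers, let $(\calU_j)_{j \in \N}$ be the smallest sequence of families of finite sets for which
\[
\calU_j = (\calT_{m_j} * \calU_{j+1}) \cup \{ \{n\} \mid n \in D_j \}.
\]
Explicitly, one starts with $\{\emptyset\}$ at an index $i \ge j$, runs the recursion down to $j$, and takes the increasing union over $i$. These families are hereditary and decreasing, and the members of $\calU_j$ are disjoint from $D_i$ for $i < j$.

Let $I_M$ be the set of $A \subseteq \N$ such that for every $j$, there exists $n$ for which all finite subsets of $A \setminus n$ are in $\calU_j$. Let $U_j$ be the set of $A \in I_M$ all of whose finite subsets are in $\calU_j$. By ($\dagger$), $I_M$ is an ideal containing the finite sets, and:
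\begin{itemize}
\item[($\ddagger$)] A set which is disjoint from $n$ and covered by at most $2^{n+1}$ members of $U_{j+1}$ is in $U_j$.
\end{itemize}
In particular, $U_{j+1} + U_{j+1} \subseteq U_j$, and so $U_{j+1} + U_{j+2} + \cdots + U_{j+n} \subseteq U_j$. Every member of $I_M$ has finite intersection with each $D_j$. When a second set $M'$ is present, we denote the corresponding objects by $m_j'$, $\calU_j'$ and $U_j'$.

\begin{proposition} \label{Polish}
The sets $U_j$ form a basis of closed neighborhoods of $\emptyset$ for a Polish group topology on $I_M$, in which the finite sets are dense. Moreover, $I_M$ contains every set meeting each $D_j$ in at most one point.
\end{proposition}

\begin{proof}
The sets $U_j$ define a metrizable group topology which is finer than that inherited from $\PN$, and in which they are closed. If $A \in I_M$, then $A \cap n \to A$, so the finite sets are dense. A Cauchy sequence $(A_k)$ converges pointwise to some set $A$. Given $j$, all finite subsets of $A + A_k$ are in $\calU_{j+1}$ once $k$ is large. As $A \setminus n \subseteq (A + A_k) \cup (A_k \setminus n)$, it follows that $A \in I_M$ and $A_k \to A$.

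For the last statement, it is enough to check that a finite subset of $\bigcup_{i > j} D_i$ meeting each $D_i$ at most once is in $\calU_j$. Remove the point lying in $D_i$ with $i$ least. Its singleton is in $\calU_i$, and so is the remainder, by induction on cardinality. Their union is therefore in $\calU_{i-1} \subseteq \calU_j$.
\end{proof}

A \emph{block sequence} is a sequence $(a_k)_{k \in K}$ of possibly empty sets, indexed by an infinite set $K \subseteq \N$, such that $a_k \subseteq [k, k')$ whenever $k < k'$ are in $K$. For finite $F \subseteq K$, set $a_F = \bigcup_{k \in F} a_k$. We say that the sequence is \emph{$j$-small} if there exists $p$ such that
\[
a_k \in \calT_{m_j - 1}^p * \calU_{j+1} \quad \text{for infinitely many } k \in K.
\]
This is certainly the case if infinitely many terms are in $\calU_{j+1}$.

\begin{lemma} \label{lower}
Suppose that $(a_k)_{k \in K}$ is $j$-small. Then there is an infinite set $K' \subseteq K$ such that for every $q$, we have $a_F \in \calU_j$ for all subsets $F \in \calT_{m_j - 1}^q$ of $K'$ with sufficiently large minimum. In particular, infinitely many terms are in $\calU_j$.
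\end{lemma}

\begin{proof}
Fix $p$ as in the definition, and let $K'$ be the corresponding set of indices. For $F$ as in the statement, Proposition \ref{product} yields a partition of $a_F$ into members of $\calU_{j+1}$ whose minima form a set in $\calT_{m_j - 1}^{q + p}$. If $\min F \ge q + p$, then this set is in $\calT_{m_j}$.
\end{proof}

\begin{lemma} \label{upper}
Suppose that $(a_k)_{k \in K}$ is not $(j+1)$-small. Then there is an infinite set $K' \subseteq K$, every infinite subset of which has a subset $F \in \calT_{m_j}^{j+2}$ with $a_F \notin \calU_0$.
\end{lemma}

\begin{proof}
Set $\calS = \calT_{m_j}^{j+1}$ and $m = m_{j+1} - 1$. By hypothesis, we can choose $K'$ so that $a_k \neq \emptyset$ for all $k \in K'$, and
\begin{equation} \label{sparse}
a_{k'} \notin \calT_m^{n+2} * \calU_{j+2} \quad \text{whenever } k < k' \text{ are in } K' \text{ and } n = \max a_k.
\end{equation}

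We claim that if $F \subseteq K'$ and $a_F \in \calU_0$, then some $Q \in \calS$ meets $a_k$ for every $k \in F$. Unfolding the recursion $j+1$ times, we obtain a partition of $a_F$, each piece of which is a singleton or a member of $\calU_{j+1}$, whose minima form a set $Q \in \calS$. Suppose that $Q$ misses $a_{k'}$, where $k' \in F$. As $\min a_F \in Q$, there is a largest $k < k'$ in $F$. Set $n = \max a_k$. Every piece meeting $a_{k'}$ has minimum at most $n$. It is therefore not a singleton, so it is in $\calT_{m+1} * \calU_{j+2}$, and thus in $\calT_m^{n+1} * \calU_{j+2}$. As there are at most $n+1$ such pieces, ($\dagger$) contradicts \eqref{sparse}. This proves the claim.

Now suppose that $\{ k_0 < k_1 < \cdots \} \subseteq K'$ has no subset of the desired kind. We show by induction that $\{k_1, \ldots, k_n\} \in \calS$ for all $n$, contradicting (R3). If this holds for $n$, then $F = \{k_0, \ldots, k_n\}$ is in $\calT_0 * \calS \subseteq \calT_{m_j}^{j+2}$, so $a_F \in \calU_0$. The claim yields a member of $\calS$ meeting $[k_t, k_{t+1})$ for all $t \le n$, and (R2) then gives $\{k_1, \ldots, k_{n+1}\} \in \calS$.
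\end{proof}

Together, these lemmas show that a block sequence which stays away from $\emptyset$ singles out an element of $M$.

\begin{proposition} \label{types}
Suppose that $m_j \notin M'$ for all $j \ge l$, and that $(a_k)_{k \in K}$ and $(b_k)_{k \in K}$ are block sequences with terms in $\calU_{l+1} \setminus \calU_i$ and $\calU'_{l+1}$, respectively, for some $i$. Then there is a finite set $F \subseteq K$ such that
\[
(b_F \in \calU'_l \text{ and } a_F \notin \calU_0) \quad \text{or} \quad (a_F \in \calU_l \text{ and } b_F \notin \calU'_0).
\]
\end{proposition}

\begin{proof}
The sequence $(a_k)$ is $l$-small, and by Lemma \ref{lower} it is not $j$-small for $j \ge i$. Let $j \ge l$ be largest such that it is $j$-small. Shrink $K$ so that the conclusions of Lemmas \ref{lower} and \ref{upper} hold for $(a_k)$ and $j$, with $K' = K$. Note that these conclusions pass to infinite subsets of $K$, and that $(b_k)$ remains $l$-small with respect to $M'$.

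Suppose first that $(b_k)$ is $j'$-small for some $j' \ge l$ with $m'_{j'} > m_j$. Lemma \ref{lower} yields an infinite subset of $K$ within which every $F \in \calT_{m_j}^{j+2}$ satisfies $b_F \in \calU'_l$. One such $F$ satisfies $a_F \notin \calU_0$.

Otherwise, there is a largest $j' \ge l$ for which $(b_k)$ is $j'$-small, and $m'_{j'} < m_j$ because $m_j \notin M'$. Lemma \ref{upper} yields sets $F \in \calT_{m'_{j'}}^{j'+2} \subseteq \calT_{m_j - 1}^{j'+2}$, with arbitrarily large minima, such that $b_F \notin \calU'_0$. Once the minimum is large enough, $a_F \in \calU_j \subseteq \calU_l$.
\end{proof}

\section{Complexity} \label{complexity}

A \emph{realization} of $I_M$ is a continuous injective homomorphism $\iota \colon I_M \to \PN$. Associated with it is the coset relation given by $x \mathrel{E_\iota} y \iff x + y \in \iota(I_M)$. Let $\scrF_M$ denote the family of all such relations.

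The following observation is essentially known (compare \cite[Proposition 3.1]{Lupini}).

\begin{proposition} \label{potential}
Suppose that $\iota$ is a realization of $I_M$ and $u \colon \Cantor \to \PN$ is continuous. Then $E_\iota$ has essential complexity at least that of $u^{-1}(\iota(I_M))$.
\end{proposition}

\begin{proof}
Let $\phi$ be a Borel reduction of $E_\iota$ to $E'$, and fix dense open sets $O_n$ on whose intersection $\phi$ is continuous. We recursively choose successively finer finite clopen partitions of $\Cantor$. To each cell $V$ of the $n^{\mathrm{th}}$ partition we assign a word $w$ of length at least $n$, extending those assigned to the earlier cells containing $V$, such that $\calN_w \cup (\calN_w + u(V)) \subseteq O_n$. This is possible by compactness: for each $c$, the open set $O_n \cap (O_n + u(c))$ is dense, and a word which works for $c$ works on a neighborhood of $c$.

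In the limit, we obtain a continuous map $v$ such that $v(c)$ and $v(c) + u(c)$ always lie in $\bigcap_n O_n$. The map $c \mapsto (\phi(v(c)), \phi(v(c) + u(c)))$ is continuous, and the preimage of $E'$ under it is $u^{-1}(\iota(I_M))$.
\end{proof}

\begin{theorem} \label{cofinal}
The family $\scrF_M$ has cofinal essential complexity.
\end{theorem}

\begin{proof}
Let $B \subseteq \Cantor$ be Borel. By the monotone class theorem, there are a well-founded tree $S \subseteq \N^{<\N}$ and sets $(B_t)_{t \in S}$ with the following properties. We have $B_\emptyset = B$. If $t$ is terminal, then $B_t$ is clopen. Otherwise, $tn \in S$ for all $n$, and $(B_{tn})_{n \in \N}$ is monotone with limit $B_t$. By inserting constant sequences, we can assume that there are infinitely many non-terminal nodes. Enumerate them injectively as $(t_j)_{j \in \N}$, and identify the set $L$ of terminal nodes with $\N$.

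Call $x \colon S \to \mathbb{Z}/2\mathbb{Z}$ \emph{coherent} if $x(t_j) = \lim_n x(t_j n)$ for all $j$. By well-foundedness, such a function is determined by $x \res L$. For $A \in I_M$, define a coherent function $x_A$ by $x_A(\emptyset) = 0$ and
\[
x_A(t_j n) = x_A(t_j) + |\{ k \ge n \mid \langle j, k \rangle \in A \}| \pmod 2,
\]
and set $\iota(A) = x_A \res L$. Then $\iota$ is a homomorphism. It is continuous, since each of its coordinates vanishes on some $U_j$. It is injective, since $\langle j, k \rangle \in A$ exactly when $x_A(t_j k) \neq x_A(t_j (k+1))$.

For $c \in \Cantor$, let $y_c$ be the coherent function with $y_c(t) = 0 \iff c \in B_t$. The map $u(c) = y_c \res L$ is continuous. By monotonicity, the set
\[
A = \{ \langle j, k \rangle \mid y_c(t_j k) \neq y_c(t_j (k+1)) \}
\]
meets each $D_j$ at most once, so it is in $I_M$ by Proposition \ref{Polish}. If $c \in B$, then $y_c = x_A$, so $u(c) \in \iota(I_M)$. Conversely, if $u(c) = \iota(A')$, then $y_c = x_{A'}$ by coherence, so $y_c(\emptyset) = 0$ and $c \in B$. Thus $B = u^{-1}(\iota(I_M))$, and Proposition \ref{potential} applies.
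\end{proof}

\section{Cocycles} \label{cocycles}

Throughout this section, $E$ is a Borel equivalence relation on a Polish space $Z$, the maps $\iota$ and $\kappa$ are realizations of $I_M$ and $I_{M'}$, and $\phi$ and $\psi$ are Borel homomorphisms from $E$ to $E_\iota$ and $E_\kappa$. Their \emph{cocycles} are the Borel functions on $E$ given by
\[
\alpha(z,z') = \iota^{-1}(\phi(z) + \phi(z')) \quad \text{and} \quad \beta(z,z') = \kappa^{-1}(\psi(z) + \psi(z')).
\]
We say that an implication such as $\alpha \in U_j \Rightarrow \beta \in U_i'$ holds \emph{on} a set $P$ if it holds at all pairs of $E$-related points of $P$.

Set $G_{j,i} = \alpha^{-1}(U_j \setminus U_i)$. Let $\calJ_{j,i}$ be the $\sigma$-ideal generated by the $G_{j,i}$-independent Borel sets, and set $\calJ_j = \bigcap_i \calJ_{j,i}$.

\begin{proposition} \label{comparison}
Suppose that $\phi$ is a reduction and $i \in \N$. Then $Z$ is a countable union of Borel sets $P$, for each of which there exists $j$ such that $\alpha \in U_j \Rightarrow \beta \in U_i'$ holds on $P$.
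\end{proposition}

\begin{proof}
We begin with a reflection argument from \cite[\S2]{CLM}. The analytic set $\{ (\phi(z), \psi(z)) \mid z \in Z \}$ has the property that $x \mathrel{E_\iota} x' \Rightarrow y \mathrel{E_\kappa} y'$ for any two of its elements $(x,y)$ and $(x',y')$. This property is preserved by $(E_\iota \times E_\kappa)$-saturation and by increasing unions. Alternating saturation with Theorem \ref{reflection}, we obtain an $(E_\iota \times E_\kappa)$-invariant Borel superset $R$ with the same property.

Each non-empty vertical section of $R$ is a single $E_\kappa$-class. The action of $I_{M'}$ on the second coordinate of $R$ therefore has a smooth orbit equivalence relation, and Theorem \ref{Burgess} yields a Borel uniformization $\theta$ of $R$. For each $z \in Z$, define a Borel function $f_z \colon I_M \to I_{M'}$ by
\[
f_z(g) = \kappa^{-1}\bigl( \theta(\phi(z) + \iota(g)) + \psi(z) \bigr).
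\]
Given a finite set $g'$ and a non-empty set $O$ from a countable basis for $I_M$, let $P$ be the Borel set of $z$ such that $f_z(g) \in g' + U'_{i+1}$ for comeagerly many $g \in O$. These countably many sets cover $Z$.

Fix $j$ with $U_j \subseteq O + O$, and suppose that $z, z' \in P$ and $u = \alpha(z,z') \in U_j$. As the open set $O \cap (O + u)$ is non-empty, there exists $g$ with $f_z(g), f_{z'}(g + u) \in g' + U'_{i+1}$. Since $\phi(z) + \iota(g) = \phi(z') + \iota(g + u)$, we have $\beta(z,z') = f_z(g) + f_{z'}(g + u) \in U_i'$.
\end{proof}

The hypothesis of the next result is Miller's criterion for $\sigma$-lacunarity \cite{Miller}. For our groups, it yields more than essential countability.

\begin{proposition} \label{hyperfinite}
Suppose that $\phi$ is a reduction and $Z$ is a countable union of sets in $\bigcup_j \calJ_j$. Then $E \le_B \Ezero$.
\end{proposition}

\begin{proof}
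For $x \mathrel{E_\iota} y$, write $\delta(x,y) = \iota^{-1}(x+y)$. A set $S \subseteq \PN$ is \emph{lacunary} if there exists $j$ such that $\delta(x,y) \notin U_j$ for all distinct related $x, y \in S$.

\begin{lemma} \label{lacunary}
If $S$ is Borel and lacunary, then $E_\iota \res S$ is hyperfinite.
\end{lemma}

\begin{proof}
Fix a witness $j$, and let $R_n$ be the set of $(x,y) \in E_\iota \res S$ with $\delta(x,y) \setminus n \in U_{j+1}$. These relations increase to $E_\iota \res S$, so it is enough to show that the connected components of $R_n$ are finite. If not, there is an $R_n$-connected set of cardinality $2^n + 1$. It contains distinct points $x$ and $y$ with $\delta(x,y) \cap n = \emptyset$. They are joined by an $R_n$-path with at most $2^n$ edges, so $\delta(x,y) \in U_j$ by ($\ddagger$), a contradiction.
\end{proof}

\begin{lemma} \label{sections}
If $P \in \calJ_{j-1}$, where $j \ge 1$, then there are countably many lacunary analytic sets whose union meets the $E_\iota$-class of each point of $\phi(P)$.
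\end{lemma}

\begin{proof}
Call a subset of $\PN$ \emph{$i$-fine} if $\delta \in U_j \Rightarrow \delta \in U_i$ holds on it. Given $i \ge j$, cover $P$ by countably many $G_{j-1,i+2}$-independent Borel sets $Q$. The analytic sets $\phi(Q) + \iota(g + U_{i+2})$, for finite $g$, cover the saturation of $\phi(P)$. They are also $i$-fine: if two points of such a set differ by an element of $U_j$, then the underlying points of $Q$ differ by an element of $U_j + U_{i+1} \subseteq U_{j-1}$, hence of $U_{i+2}$, so the original points differ by an element of $U_{i+2} + U_{i+1} \subseteq U_i$. By Theorem \ref{reflection}, the saturation of $\phi(P)$ is therefore contained in a Borel set which, for every $i \ge j$, has a partition $(C_n^i)_{n \in \N}$ into $i$-fine Borel sets.

Fix one of the sets $C = C_n^{j+2}$. On it, the condition $\delta(x,y) \in U_j$ defines an equivalence relation. Let $K(x)$ denote the class of $x$. By separability, each $E_\iota$-class contains only countably many of these sets. Give each $E_\iota$-class the topology of $I_M$, and consider the Borel set of $x \in C$ for which $K(x)$ is non-meager in the class of $x$. For such $x$, set $K_{j+2}(x) = K(x)$ and $K_{i+1}(x) = K_i(x) \cap C_m^{i+1}$, where $m$ is least such that this set is non-meager. The relation $y \in K_i(x)$ is Borel, by induction.

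Any two points of $K_i(x)$ differ by an element of $U_i$. By completeness, the closures of these sets have a unique common point $p(x)$, which depends only on $K(x)$. It is the unique point $y$ related to $x$ such that for every $i$, non-meagerly many $x' \in K_i(x)$ satisfy $\delta(x',y) \in U_i$. Thus $p$ is Borel. If $\delta(p(x), p(x')) \in U_{j+2}$, then $\delta(x,x') \in U_{j+2} + U_{j+2} + U_{j+2} \subseteq U_j$, so $p(x) = p(x')$. The range of $p$ is therefore lacunary.

Finally, the class of a point of $\phi(P)$ is a countable union of sets of the form $K(x)$, as $C$ varies, and one of these is non-meager.
\end{proof}

By Lemma \ref{sections} and Theorem \ref{reflection}, there are lacunary Borel sets $S_n$ whose saturations cover $\phi(Z)$. By Lemma \ref{lacunary}, each $S_n$ meets every class in a countable set. Its saturation is therefore Borel, and the restriction of $E_\iota$ to this saturation is Borel reducible to $E_\iota \res S_n$. After making the saturations disjoint, we obtain a Borel reduction of $E$ to the disjoint union of the relations $E_\iota \res S_n$, which is hyperfinite.
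\end{proof}

Sets outside of the ideals $\calJ_j$ contain approximate copies of block sequences.

\begin{proposition} \label{blocks}
Suppose that $P \subseteq Z$ is Borel and $P \notin \calJ_{j+2}$. Then there are $i \in \N$ and block sequences $(a_k)_{k \in K}$ and $(b_k)_{k \in K}$ such that:
\begin{enumerate}
\item $a_k \in \calU_j \setminus \calU_i$ for all $k \in K$.
\item For every finite $L \subseteq K$, there are pairwise $E$-related points $(z_F)_{F \subseteq L}$ of $P$ such that for all $F, F' \subseteq L$,
\[
\alpha(z_F, z_{F'}) \in a_{F + F'} + U_j \quad \text{and} \quad \beta(z_F, z_{F'}) \in b_{F + F'} + U_j'.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $i_0$ with $P \notin \calJ$, where $\calJ = \calJ_{j+2,i_0}$, and set $G = G_{j+2,i_0}$. If $Q \notin \calJ$ is analytic, then the set of points of $Q$ with a $G$-neighbor in $Q$ is not in $\calJ$. Otherwise it would be contained in a Borel set $B \in \calJ$, and the $G$-independent analytic set $Q \setminus B$ would be in $\calJ$ by Theorem \ref{reflection}.

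We can therefore recursively choose analytic sets $P = P_0 \supseteq P_1 \supseteq \cdots$ outside of $\calJ$, and finite sets $g_n$ and $g_n'$, such that $\phi(P_{n+1})$ has diameter at most $2^{-n}$, and every $z \in P_{n+1}$ has a $G$-neighbor $z' \in P_n$ with
\begin{equation} \label{step}
\alpha(z,z') \in g_n + U_{j+n+2} \quad \text{and} \quad \beta(z,z') \in g_n' + U'_{j+n+2}.
\end{equation}
Then $g_n \in U_{j+1}$. Moreover, $g_n$ does not tend to $\emptyset$ in $I_M$ along any subsequence, as the values of $\alpha$ on $G$ avoid $U_{i_0}$. On the other hand, $\iota(g_n) \to \emptyset$ by the condition on diameters. Since $\iota$ is continuous and injective, $(g_n)$ has no Cauchy subsequence.

It follows that there are $i$ and an infinite set of indices on which the pairwise sums of the $g_n$ lie outside of $U_i$, and along which both $g_n$ and $g_n'$ converge in $\PN$. From this set, recursively choose $p_0 < q_0 < p_1 < q_1 < \cdots$, together with $K = \{ k_0 < k_1 < \cdots \}$, so that the sets
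\[
a_{k_t} = g_{p_t} + g_{q_t} \quad \text{and} \quad b_{k_t} = g'_{p_t} + g'_{q_t}
\]
are contained in $[k_t, k_{t+1})$. Then (1) holds.

Given $L$, fix $z \in P_n$, where $n > q_t$ whenever $k_t \in L$. For $F \subseteq L$, start at $z$ and apply \eqref{step} at each of the indices $p_t$ and $q_t$ with $k_t \in F$, in decreasing order. We arrive at a point $z_F \in P$ with $\alpha(z, z_F) \in a_F + U_{j+1}$ and $\beta(z, z_F) \in b_F + U'_{j+1}$. Adding these relations for $F$ and $F'$ gives (2).
\end{proof}

\begin{theorem} \label{orthogonal}
Suppose that $M \cap M'$ is finite and $E$ is Borel reducible to both a member of $\scrF_M$ and a member of $\scrF_{M'}$. Then $E \le_B \Ezero$.
\end{theorem}

\begin{proof}
Let $\phi$ and $\psi$ be the two reductions. By three applications of Proposition \ref{comparison}, $Z$ is a countable union of Borel sets $P$, for each of which there are $l$ and $j \ge l + 2$ such that $m_n \notin M'$ for all $n \ge l$, and the implications
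\[
\alpha \in U_l \Rightarrow \beta \in U_1', \qquad \beta \in U_l' \Rightarrow \alpha \in U_1, \qquad \alpha \in U_j \Rightarrow \beta \in U'_{l+3}
\]
hold on $P$. By Proposition \ref{hyperfinite}, it is sufficient to show that $P \in \calJ_{j+3}$.

If not, apply Proposition \ref{blocks} with $j + 1$ in place of $j$. Then $a_k \in \calU_{l+2} \setminus \calU_i$. As $\alpha(z_\emptyset, z_{\{k\}}) \in U_j$, the third implication gives $b_k \in U'_{l+3} + U'_{j+1} \subseteq U'_{l+2}$. If $a_F \in \calU_{l+1}$, then $\alpha(z_\emptyset, z_F) \in U_l$, so $\beta(z_\emptyset, z_F) \in U_1'$, thus $b_F \in \calU_0'$. Symmetrically, if $b_F \in \calU'_{l+1}$, then $a_F \in \calU_0$. This contradicts Proposition \ref{types}, with $l + 1$ in place of $l$.
\end{proof}

\section{Growth} \label{growth}

In this section, we fix $M$ and a particular realization of $I_M$. Define $\iota \colon I_M \to \PN$ and $\partial \colon \PN \to \PN$ by
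\begin{align*}
\langle j, n \rangle \in \iota(A) &\iff |\{ k \ge n \mid \langle j, k \rangle \in A \}| \text{ is odd}, \\
\langle j, n \rangle \in \partial(x) &\iff |x \cap \{ \langle j, n \rangle, \langle j, n+1 \rangle \}| = 1.
\end{align*}
Both are continuous homomorphisms, and $\partial(\iota(A)) = A$. Set $\F = E_\iota$. Note that $\iota(I_M)$ contains the finite sets, and that its members have finite intersection with each $D_j$.

\begin{proposition} \label{notFsigma}
The relation $\F$ is not potentially $F_\sigma$.
\end{proposition}

\begin{proof}
Otherwise $\iota(I_M)$ is $F_\sigma$, by Proposition \ref{potential}. The Baire category theorem in $I_M$ then yields $j$ such that the closure of $\iota(U_j)$ is contained in $\iota(I_M)$. But $\iota(\{\langle j, k \rangle\}) \to D_j$ as $k \to \infty$, and $D_j \notin \iota(I_M)$.
\end{proof}

A \emph{rate} is a non-decreasing unbounded function $h \colon \N \to \N$. A set $Y \subseteq \PN$ is \emph{$h$-thin} if $|\{ A \cap n \mid A \in Y \}| \le h(n)$ for all sufficiently large $n$. A reduction $\psi$ to $\F$ is \emph{$h$-thin} if the range of $\partial \circ \psi$ is. Distinguishing Tsirelson ideals by rates of growth goes back to Farah \cite{FarahTsirelson, FarahI}.

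\begin{proposition} \label{rate}
Suppose that $\phi$ is a Borel reduction of $E$ to $\F$, and the digraphs $G_{j,i}$ associated with $\phi$ satisfy condition (2) of Theorem \ref{Miller}. Then there is a rate $h$ for which there is no $h$-thin Borel reduction of $E$ to $\F$.
\end{proposition}

\begin{proof}
Fix witnesses $f$ and $\pi$ to condition (2). Then $\phi \circ \pi$ is a homomorphism from $\Ezero$ to $\F$. Let $\alpha^*$ be its cocycle, and $\calJ_j^*$ the corresponding ideals on $\Cantor$. Every set in $\calJ_j^*$ is meager, being covered by countably many $\G_{0,j}$-independent Borel sets.

A \emph{$(j,r,\ell)$-chain} is a sequence $(c_t)_{t \le \ell}$ of $\Ezero$-related points such that $\alpha^*(c_t, c_{t+1}) \in U_j$ for all $t < \ell$, and which has $r$ terms between any two of which $\alpha^*$ takes a value outside of $U_1$.

\begin{lemma} \label{chains}
For all $w \in 2^{<\N}$ and $j, r \in \N$, there exists $\ell(w,j,r)$ such that every set which is comeager in $\calN_w$ contains a $(j, r, \ell(w,j,r))$-chain.
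\end{lemma}

\begin{proof}
We first check that every non-meager Borel set $P$ contains a $(j,r,\ell)$-chain for some $\ell$. As $P \notin \calJ^*_{j+3}$, we can apply Proposition \ref{blocks} to $\phi \circ \pi$ (in the role of both homomorphisms), with $j+1$ in place of $j$. By Lemma \ref{lower}, the resulting sequence $(a_k)$ is not $(i+1)$-small. Lemma \ref{upper} then yields finite sets $F_1, \ldots, F_r$ of indices, each lying entirely below the next, with $a_{F_t} \notin \calU_0$. Let $L$ be their union. The points $z_F$, where $F$ runs through the initial segments of $L$, form the desired chain, as witnessed by the initial segments $F_1 \cup \cdots \cup F_t$.

It follows that the Borel set of $c \in \calN_w$ whose $\Ezero$-class contains no $(j,r,\ell)$-chain within $\calN_w$, for any $\ell$, is meager. So there is a single $\ell$ such that the $\Ezero$-classes of non-meagerly many points contain a $(j,r,\ell)$-chain within $\calN_w$. This $\ell$ is as required, since the $\Ezero$-saturation of a meager set is meager.
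\end{proof}

Fix a strictly increasing function $\sigma$ eventually dominating each of the functions $\ell(w,j,\cdot)$. Let $h(n)$ be the largest $r$ with $\sigma(r) < n$, or $0$ if there is none. Then for all $w$ and $j$, we have $h(\ell(w,j,r)) < r$ for all large $r$. Note also that $\ell(w,j,r) \ge r - 1$.

Suppose that $\psi$ is an $h$-thin Borel reduction of $E$ to $\F$. Its cocycle is given by $\beta(z,z') = \partial(\psi(z)) + \partial(\psi(z'))$. By two applications of Proposition \ref{comparison} and the Baire category theorem, there are a Borel set $P$, a word $w$, and $j, l \in \N$ such that $\pi^{-1}(P)$ is comeager in $\calN_w$, and
\[
\beta \in U_l \Rightarrow \alpha \in U_1 \quad \text{and} \quad \alpha \in U_j \Rightarrow \beta \in U_{l+1}
\]
hold on $P$. Take $r$ large, set $\ell = \ell(w,j,r)$, and fix a $(j,r,\ell)$-chain in $\pi^{-1}(P)$. As $h(\ell) < r$, two of its $r$ distinguished terms have images $z$ and $z'$ under $\pi$ for which $\beta(z,z') \cap \ell = \emptyset$. The chain shows that $\beta(z,z')$ is covered by at most $\ell$ members of $U_{l+1}$, so it is in $U_l$ by ($\ddagger$). Hence $\alpha(z,z') \in U_1$, a contradiction.
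\end{proof}

A \emph{padding} is a map $e \colon \Cantor \to \Cantor$ of the form $e(c) = c(0) w_0 c(1) w_1 \cdots$, where $w_l \in 2^{<\N}$. Every padding is a continuous reduction of $\Ezero$ to itself.

\begin{proposition} \label{padding}
Suppose that $C \subseteq \Cantor$ is comeager, $h$ is a rate, and $\eta_0, \eta_1 \colon \Cantor \to \PN$ are continuous. Then there is a padding $e \colon \Cantor \to C$ for which $\eta_0(e(\Cantor)) \cup \eta_1(e(\Cantor))$ is $h$-thin. It can be chosen so as to send each $\G_{0,k}$ into itself, or alternatively so as to send $[T]$ into itself.
\end{proposition}

\begin{proof}
Fix dense open sets $O_l$ whose intersection is contained in $C$, and $n_0 < n_1 < \cdots$ with $h(n_l) \ge 2^{l+3}$. For $s \in 2^l$, write $e_l(s) = s(0) w_0 \cdots s(l-1) w_{l-1}$. Given $w_0, \ldots, w_{l-1}$, there is a word $w$ such that for every extension $w_l$ of $w$ and every $s \in 2^{l+1}$, the set $\calN_{e_{l+1}(s)}$ is contained in $O_l$, and both $\eta_0(\cdot) \cap n_l$ and $\eta_1(\cdot) \cap n_l$ are constant on it. Any such choices give $e(\Cantor) \subseteq C$. They also give thinness, since for $n_{l-1} \le n < n_l$ there are at most $2^{l+2} \le h(n)$ traces on $n$.

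To preserve the digraphs $\G_{0,k}$, choose $w_l$ so that $e_{l+1}(s_{l+1}) = s_n$ for some $n$ with $k_n = k_{l+1}$.

To preserve $[T]$, choose $w_l$ so that $(e_{l+1}(u_{l+1}), e_{l+1}(v_{l+1}))$ is in the frame. This is possible because $(u_{l+1}, v_{l+1}) = (u_q 0 w', v_q 1 w')$ for some $q \le l$, and $(e_q(u_q), e_q(v_q))$ is some $(u_p, v_p)$ by induction. The pair obtained by taking $w_l = w$ thus has the form $(u_p 0 w'', v_p 1 w'')$, and can be extended into the frame. The same computation shows that each $e_l$ sends pairs in $T$ to pairs in $T$.
\end{proof}

\begin{theorem} \label{nonminimal}
Suppose that $E$ is a Borel equivalence relation on a Polish space $Z$, with $E \le_B \F$ and $E \not\le_B \Ezero$. Then there is a compact set $Y \subseteq Z$ such that $E \not\le_B E \res Y$ and $E \res Y \not\le_B \Ezero$. If $E$ is not potentially $F_\sigma$, then $Y$ can be chosen so that $E \res Y$ is not potentially $F_\sigma$.
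\end{theorem}

\begin{proof}
Fix a Borel reduction $\phi$ of $E$ to $\F$, and refine the topology of $Z$ to make it continuous. By Proposition \ref{hyperfinite}, the associated digraphs satisfy condition (2) of Theorem \ref{Miller}, as witnessed by some map $\pi$. Let $h$ be given by Proposition \ref{rate}. Then $E \not\le_B E \res Y$ whenever $\partial(\phi(Y))$ is $h$-thin.

By Proposition \ref{padding}, there is a padding $e$ preserving each $\G_{0,k}$ such that $\partial(\phi(Y))$ is $h$-thin, where $Y = \pi(e(\Cantor))$. The map $\pi \circ e$ witnesses condition (2) for $E \res Y$, so there is a rate $h'$ for which $E \res Y$ has no $h'$-thin Borel reduction to $\F$. But $\Ezero$ does have one, namely the composition of a suitable padding with the reduction $c \mapsto \{ \langle 0, n \rangle \mid c(n) = 1 \}$. Hence $E \res Y \not\le_B \Ezero$.

Suppose now that $E$ is not potentially $F_\sigma$, and let $\pi_0$ and $\pi_1$ be given by Theorem \ref{DebsLecomte}. Choose instead a padding $e$ preserving $[T]$ such that $\partial(\phi(Y))$ is $h$-thin, where $Y = \pi_0(e(\Cantor)) \cup \pi_1(e(\Cantor))$. Suppose that $E \res Y$ is $F_\sigma$ with respect to a finer Polish topology on $Y$. Fix a comeager set $C$ on which $\pi_0 \circ e$ and $\pi_1 \circ e$ are continuous for this topology, and a padding $e' \colon \Cantor \to C$ preserving $[T]$. Pulling back $E \res Y$ through $\pi_0 \circ e \circ e'$ and $\pi_1 \circ e \circ e'$, we see that $[T] \setminus \Ezero$ is $F_\sigma$ in $[T]$. This is impossible, as $[T] \cap \Ezero$ is dense and meager in $[T]$. So $E \res Y$ is not potentially $F_\sigma$, and in particular it is not Borel reducible to $\Ezero$.
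\end{proof}

\section{Anti-basis results} \label{antibasis}

Fix pairwise almost disjoint infinite sets $M_c$ of positive integers, for $c \in \Cantor$, and set $\scrF_c = \scrF_{M_c}$.

\begin{proof}[Proof of Theorem \ref{intro:main}]
By Theorems \ref{cofinal} and \ref{orthogonal}, the families $\scrF_c$ are as desired.
\end{proof}

In particular, a relation which is not Borel reducible to $\Ezero$ lies below a member of $\scrF_c$ for at most one $c$. Given fewer than $2^{\aleph_0}$ such relations, there is therefore some $c$ for which none of them lies below a member of $\scrF_c$.

\begin{proof}[Proof of Theorem \ref{intro:incomparable}]
Countable families have non-cofinal essential complexity, as the Borel ranks of their members are bounded. The two conditions are mutually exclusive, since the dichotomies of \cite{Silver} and \cite{HKL} ensure that a relation below $\Ezero$ is comparable with every Borel equivalence relation.

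Suppose that (1) fails, and fix $c$ such that no member of $\scrE$ lies below a member of $\scrF_c$. Fix also a Borel set $B_0$ such that no member of $\scrE$ has essential complexity at least that of $B_0$. Given a Borel set $B$, there is a Borel subset of $\Cantor$ of which both $B$ and $B_0$ are continuous preimages. So there exists $E \in \scrF_c$ whose essential complexity is at least that of both. As essential complexity passes upward under $\le_B$, the relation $E$ is not Borel reducible to any member of $\scrE$. It is therefore incomparable with all of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:basis}]
By \cite{HKL}, the family $\scrF$ contains every relation below $\Ezero$. If $\scrB$ is a family of fewer than $2^{\aleph_0}$ relations outside of $\scrF$, then there exists $c$ such that no member of $\scrB$ lies below a member of $\scrF_c$. As $\scrF_c$ has cofinal essential complexity, it contains a coset relation outside of $\scrF$. So $\scrB$ is not a basis for either class.
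\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:antichain}]
Suppose that $\scrB$ is a basis for one of the two classes. By Proposition \ref{notFsigma}, both classes contain $\F$, so there exists $E \in \scrB$ with $E \le_B \F$. Theorem \ref{nonminimal} yields a relation in the same class which is strictly below $E$. Some member of $\scrB$ lies below this relation, and thus strictly below $E$. Hence $\scrB$ is not an antichain.
\end{proof}

\end{document}
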